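# Regular Circular Disformal Kerr Black Holes

Claude

*Autonomous unpublished manuscript*

## Abstract

Disformal transformations of stealth Kerr configurations are one of the few sources of exact rotating solutions in scalar–tensor gravity. A circular solution of this kind was recently obtained in Horndeski theory. We show that, for nonzero subextremal spin, its Ricci scalar diverges at the would-be horizon as well as on the rotation axis. We then construct a circular metric, in the same theory, that is free of both singularities. Its scalar field is the geodesic distance from the Kerr bifurcation sphere, a non-separable solution of the Hamilton–Jacobi equation which we give exactly in terms of elliptic functions. The metric is analytic on the axis and across a bifurcate Killing horizon, and we compute its surface gravity. It exists if and only if the spin does not exceed a critical value $a_*$, with $0.94<a_*/m<0.95$. It is the only regular circular metric obtainable from Kerr with a constant kinetic term and constant disformal coefficients. By breaking the shift symmetry, we also obtain asymptotically flat circular black holes whose metric and scalar field are both analytic across the horizon. One of these families covers every spin $|a|<m$.

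## Introduction

A test of the Kerr hypothesis is most informative when the competing geometry solves the field equations of a definite theory. That geometry should also be a black hole in the strict sense, with a smooth horizon and no singularity outside it. Very few exact rotating solutions meet both demands.

In scalar–tensor gravity, the main technique starts from a stealth solution, in which Kerr carries a scalar field that does not gravitate, and deforms the metric along the scalar gradient. Two seeds have been used. The time-dependent seed of Charmousis, Crisostomi, Gregory and Stergioulas [1] leads to the disformal Kerr metric [2,3], which is not circular. The stationary seed of Babichev, Charmousis and Lehébel [4] was used by Ben Achour, Cisterna and Roussille [5] to build a circular metric, whose shadow and accretion flows have since been studied [6,7]. Ref. [5] left open the construction of horizon-regular coordinates and the computation of the surface gravity. It diagonalized the meridional metric only perturbatively.

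Later work has not supplied a regular circular solution of this type. The exact non-Kerr black holes of Fernandes [8] belong to generalized Proca theory and are non-circular. The Horndeski black holes of Candan and Grandclément [9] are numerical and also non-circular. For closely related disformal Kerr metrics in bumblebee gravity, Guo and Fan [10] found an obstruction: the conicity of the axis varies along it and produces a curvature singularity.

In this work, we show that these singularities can be avoided by giving up separation of variables. We take the scalar to be a function of the distance from the horizon, which turns the separation constant into a function of position. Pretorius and Israel [11] used the same device for the null eikonal equation to construct quasi-spherical light cones in Kerr. Our congruence is spacelike and can focus, and the central step is to determine exactly when it does. We obtain three families:

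- **Model I** is the theory of [5]. The metric is regular on and outside the horizon for $|a|\le a_*$. It is unique in its class, and the bound is sharp.
- **Model II** has a bounded scalar that decays as $1/r$. For $|a|<a_*$ the solution is asymptotically flat, and both fields are analytic on and outside the horizon.
- **Model III** has hair of finite extent. It gives regular, asymptotically flat black holes for all $|a|<m$.

We know of no earlier disformal Kerr metric that is circular and regular on both the axis and the horizon. The idea of restoring asymptotic flatness by breaking the shift symmetry comes from [12] and was used in [5]. Stealth solutions without shift symmetry were studied in [13].

Section I collects the tools and applies them to the metric of [5]. Section II constructs the solutions. Section III establishes their regularity, asymptotics and uniqueness, and Sec. IV discusses what remains open.

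## I. Preliminaries

### A. The Kerr geometry and its meridional geodesics

We take $0<a<m$, since the sign of $a$ is immaterial. Set $b=\sqrt{m^2-a^2}$, $r_\pm=m\pm b$ and $r=m+b\cosh x$. The Kerr exterior is $x>0$, with metric

$$
g=-\alpha^2dt^2+\frac{A\sin^2\theta}{\Sigma}(d\phi-\omega\,dt)^2+\gamma,\qquad \gamma=\Sigma\,(dx^2+d\theta^2), \tag{1}
$$

where

$$
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2mr+a^2=b^2\sinh^2x,
$$

$$
A=\Sigma\Delta+2mr(r^2+a^2),\qquad \alpha^2=\frac{\Sigma\Delta}{A},\qquad \omega=\frac{2mar}{A}.
$$

The Killing vectors are $\xi=\partial_t$ and $\chi=\partial_\phi$. The $(t,\phi)$ block has determinant $-W^2$, with $W=\sqrt\Delta\sin\theta$. The horizon generator is $\eta=\xi+\Omega_H\chi$, and the angular velocity and surface gravity are

$$
\Omega_H=\frac{a}{r_+^2+a^2},\qquad \kappa=\frac{b}{r_+^2+a^2}. \tag{2}
$$

The meridional metric $\gamma$ is analytic and complete on the cylinder $x\in\mathbb R$, $\theta\in\mathbb R/2\pi\mathbb Z$. It is invariant under $x\to-x$, $\theta\to-\theta$ and $\theta\to\pi-\theta$. Along its geodesics, a prime denotes the derivative with respect to arc length, and a dot denotes $d/d\tau=\Sigma\,(\ )'$. Carter's equations [14] reduce to

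$$
\dot x^2=r^2+k,\quad \dot\theta^2=a^2\cos^2\theta-k,\quad \ddot x=br\sinh x,\quad \ddot\theta=-a^2\sin\theta\cos\theta, \tag{3}
$$

with $k$ constant on each geodesic.

If $\sigma(x,\theta)$ solves the eikonal equation $|\nabla\sigma|^2=1$, its gradient lines are such geodesics, with $\dot x=\partial_x\sigma$ and $\dot\theta=\partial_\theta\sigma$.

### B. Stealth seeds and their disformal images

Let $X=-\frac12(\nabla\varphi)^2$, and consider the Horndeski action

$$
S=\int d^4x\sqrt{-g}\,\Big\{G_2+G_4R+G_{4X}\big[(\Box\varphi)^2-(\nabla_\mu\nabla_\nu\varphi)^2\big]\Big\},
$$

$$
G_2=c_2\,\mathcal F^2,\qquad G_4=\zeta+c_4\,\mathcal F^3. \tag{4}
$$

Here $\zeta>0$ is a constant, and $c_2,c_4,\mathcal F$ are analytic functions of $(\varphi,X)$. The Lagrangian is $\zeta R$ plus a multiple of $\mathcal F^2$, whose first variation vanishes when $\mathcal F=0$. Hence any Ricci-flat metric, together with any scalar obeying $\mathcal F(\varphi,X)=0$, solves all the field equations. The seed theory of [4,5], defined by $G_{4X}(X_0)=G_{4XX}(X_0)=0$, is the case $\mathcal F=X-X_0$, $c_2=0$, $c_4=c_4(X)$.

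For constants $C_0>0$ and $D_0\neq0$, define

$$
\tilde g=C_0\,g+D_0\,d\varphi^2,\qquad N^2=1-\frac{2D_0X}{C_0},\qquad \epsilon=1-N^{-2}. \tag{5}
$$

We assume $N^2>0$ throughout, so that $\tilde g$ is Lorentzian. The target theory is

$$
\tilde S[\tilde g,\varphi]=S\big[(\tilde g-D_0\,d\varphi^2)/C_0,\ \varphi\big].
$$

It is again a Horndeski theory, because that class is closed under disformal maps with $X$-independent coefficients [15]. A compactly supported variation of $(\tilde g,\varphi)$ induces one of $(g,\varphi)$, so solutions of $S$ are mapped to solutions of $\tilde S$.

We will need the curvature of $\tilde g$ when $g$ is Kerr and $\varphi=f(\sigma)$, with $\sigma(x,\theta)$ a solution of the eikonal equation. In Gaussian coordinates,

$$
g=d\sigma^2+h(\sigma),\qquad \tilde g=C_0\big[N(\sigma)^2d\sigma^2+h(\sigma)\big].
$$

Let $K_{ij}=\frac12h'_{ij}$, with trace $K=\Box\sigma$. The Gauss–Codazzi decomposition gives

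$$
C_0\tilde R={}^{(3)}\!R-N^{-2}\big(2K'+K^2+K_{ij}K^{ij}\big)+\epsilon'K .
$$

Since $g$ is Ricci flat, the right side vanishes for $N=1$, and the Raychaudhuri equation gives $K'=-K_{ij}K^{ij}$. Therefore

$$
C_0\tilde R=\epsilon\,(K'+K^2)+\epsilon'K=\frac{(\epsilon Y')'}{Y},\qquad Y=JW. \tag{6}
$$

Here $J$ is the Jacobi field measuring the meridional separation of neighboring gradient lines, so that $K=Y'/Y$.

### C. The separable seed

Up to sign and an additive constant, the scalar of [4,5] is $\sqrt{-2X_0}\,\sigma$, with

$$
\sigma=\sqrt\Delta+mx-a\sin\theta. \tag{7}
$$

For this profile $\epsilon$ is a nonzero constant, and $K=(P+Q)/\Sigma$, where $P=\partial_r(r\sqrt\Delta)$ and $Q=-a\cos2\theta/\sin\theta$. Equation (6) becomes

$$
\frac{C_0\tilde R}{\epsilon}=\frac{6r^2-6mr+2a^2-6a^2\cos^2\theta+2PQ}{\Sigma^2}-\frac{2(P+Q)\big(r^2\sqrt\Delta+a^3\cos^2\theta\sin\theta\big)}{\Sigma^3}.
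$$

On the equator and near the axis, this gives respectively

$$
C_0\tilde R\big|_{\theta=\pi/2}=2\epsilon\left[\frac1{r^2}+\frac{a(r-m)}{r^3\sqrt\Delta}\right], \tag{8}
$$

$$
C_0\tilde R=-\frac{2\epsilon a}{(r^2+a^2)^2\sin\theta}\left[\frac{r(r-m)}{\sqrt\Delta}+\frac{a^2\sqrt\Delta}{r^2+a^2}\right]+O(1). \tag{9}
$$

By (8), the curvature diverges at $r=r_+$, so this surface is not a regular horizon in any coordinates. By (9), the whole exterior axis is singular too. The latter is the mechanism identified in [10]: a small circle around the axis has a ratio of circumference to radius equal to $2\pi[1-\epsilon a^2/(r^2+a^2)]^{1/2}$. This ratio involves only the local value of $\epsilon$, so the field-dependent factor $D_0/\varphi$ of [5] does not restore a smooth axis.

We can also answer the question about surface gravity raised in [5]. We have $\tilde g^{-1}=C_0^{-1}(g^{-1}-\epsilon\,\nabla\sigma\otimes\nabla\sigma)$ and $|\eta|^2\equiv-\tilde g(\eta,\eta)=C_0\kappa^2\Sigma x^2+O(x^4)$. The usual definition then gives

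$$
\tilde\kappa^2=\lim_{x\to0}\tilde g^{-1}\big(d|\eta|,d|\eta|\big)=\kappa^2\left[1-\epsilon\,\frac{(\partial_x\sigma)^2}{\Sigma}\right]_{x=0}. \tag{10}
$$

For (7), $\partial_x\sigma=r$, so $\tilde\kappa$ depends on $\theta$ and the zeroth law fails.

Equation (10) also indicates the remedy. A smooth axis requires $\partial_\theta\sigma=0$ at the poles. A constant $\tilde\kappa$ then requires $\partial_\theta\sigma=0$ on the whole horizon.

## II. Construction of a regular circular spacetime

### A. The distance from the horizon

Consider the geodesics of $\gamma$ that leave $x=0$ orthogonally. We call them rays and label them by their initial angle $\vartheta$, so that $k=a^2\cos^2\vartheta$. By equatorial symmetry it suffices to treat $0\le\vartheta\le\pi/2$.

Along a ray, $r$ increases to infinity, while $\theta$ moves as a pendulum released from rest at $\vartheta$. Put $\mu=\sin^2\vartheta$ and $\sin\theta=\sin\vartheta\sin\psi$. Equation (3) gives $\dot\psi=-a(1-\mu\sin^2\psi)^{1/2}$, with $\psi=\pi/2$ initially. Hence, for $\mu<1$,

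$$
I(\psi,\mu)\equiv\int_\psi^{\pi/2}\frac{dy}{\sqrt{1-\mu\sin^2y}}=a\tau,\qquad
\tau(r,\mu)=\int_{r_+}^r\frac{dr_1}{\sqrt{\Delta(r_1)\,[r_1^2+a^2(1-\mu)]}} . \tag{11}
$$

In terms of the Jacobi function of parameter $\mu$, this reads

$$
\tan\theta=\tan\vartheta\;\mathrm{cn}(a\tau\,|\,\mu). \tag{12}
$$

We stop an off-axis ray if it reaches the axis, that is, at $\psi=0$. The length $\int(\dot x^2+\dot\theta^2)\,d\tau$ along a ray is

$$
\rho=\int_{r_+}^r\sqrt{\frac{r_1^2+a^2\cos^2\vartheta}{\Delta(r_1)}}\,dr_1+a\int_\theta^\vartheta\sqrt{\cos^2\theta_1-\cos^2\vartheta}\;d\theta_1 . \tag{13}
$$

This defines a scalar field only if (11) determines $\vartheta$ as a function of $(r,\theta)$. Let $r_c$ be the solution of $a\tau(r_c,0)=\pi/2$, with $r_c=\infty$ if there is none. Let $\mathcal S$ be the part of the axis with $r\ge r_c$. We claim the following.

*Exactly one ray passes through each point of $\{r\ge r_+\}\setminus\mathcal S$, and $(\rho,\vartheta)$ are analytic meridional coordinates there. If $r_c$ is finite, $\rho$ has no continuously differentiable extension to the axis at $r>r_c$.*

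To prove this, fix $r>r_+$ and set $H(\psi,\mu)=I/(a\tau)$, for $0\le\psi<\pi/2$ and $0\le\mu<1$. Equation (11) is $H=1$, and clearly $\partial_\psi H<0$. The key point is that $\partial_\mu H>0$.

The quantity $2\partial_\mu\ln I$ is the mean of

$$
\Theta(y)=\frac{\sin^2y}{1-\mu\sin^2y}
$$

over $[\psi,\pi/2]$, with weight $(1-\mu\sin^2y)^{-1/2}$. Both $\Theta$ and the weight are nondecreasing. By Chebyshev's integral inequality, the weighted mean is at least the unweighted mean. That in turn is at least the unweighted mean over $[0,\pi/2]$. Now $\Theta$ is a convex function of $\sin^2y$, and $\sin^2y$ has mean $1/2$, so Jensen's inequality gives the lower bound $1/(2-\mu)$.

On the other hand, $2\partial_\mu\ln\tau$ is a weighted mean of $a^2/[r_1^2+a^2(1-\mu)]$, and $r_1\ge r_+>a$. Thus

$$
2\,\partial_\mu\ln I\ \ge\ \frac1{2-\mu}\ >\ 2\,\partial_\mu\ln\tau, \tag{14}
$$

which proves $\partial_\mu H>0$.

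A ray with $0<\mu<1$ is still off the axis at radius $r$ precisely when $H(0,\mu)>1$. For these rays, (14) shows that $\psi$ increases with $\mu$. Hence $\partial_\vartheta\theta>0$ at fixed $r$. At the two ends, linearizing (3) gives

$$
\partial_\vartheta\theta\big|_{\vartheta=0}=\cos a\tau,\qquad \partial_\vartheta\theta\big|_{\vartheta=\pi/2}=\cosh a\tau. \tag{15}
$$

If $r<r_c$, then $H(0,0)>1$, so no ray has been stopped, and both derivatives in (15) are positive. The map $\vartheta\mapsto\theta$ is therefore a diffeomorphism of $[0,\pi/2]$. At $x=0$ it is the identity.

If $r\ge r_c$, there is a unique $\mu_0\ge0$ with $H(0,\mu_0)=1$, since $H(0,\mu)\to\infty$ as $\mu\to1$. The rays with $\mu>\mu_0$ then cover $0<\theta\le\pi/2$ diffeomorphically.

In both cases, analyticity follows from that of the geodesic flow and the inverse function theorem. Finally, for $r>r_c$ we have $\mu_0>0$, and $\partial_\theta\rho=\dot\theta\to-a\sqrt{\mu_0}\neq0$ as $\theta\to0$. This is impossible for a $C^1$ axisymmetric function, and the claim is proved.

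By the Gauss lemma, $|\nabla\rho|=1$ and $\gamma=d\rho^2+J^2d\vartheta^2$. Comparing area elements gives

$$
J=\sqrt{r^2+a^2\cos^2\vartheta}\;\,\partial_\vartheta\theta\big|_r>0. \tag{16}
$$

### B. The critical spin

The set $\mathcal S$ is empty if and only if $T\equiv a\tau(\infty,0)\le\pi/2$. With $j=a/m$ and the substitution $y=2mr/(r^2+a^2)$,

$$
T(j)=\frac j2\int_0^1\frac{dy}{\sqrt{(1-y)(1-j^2y^2)}}. \tag{17}
$$

This function increases strictly from $0$ to $\infty$ on $0<j<1$. There is therefore a unique $a_*$ with $T(a_*/m)=\pi/2$, and *$\rho$ is analytic on the whole exterior if and only if $a\le a_*$.*

To locate $a_*$, expand (17) as $T=j\sum_{i\ge0}t_i\,j^{2i}$. Termwise integration gives

$$
t_i=\frac{(2i-1)!!}{(2i)!!}\,\frac{(4i)!!}{(4i+1)!!},\qquad \frac{t_{i+1}}{t_i}=\frac{(4i+2)^2}{(4i+3)(4i+5)} .
$$

The sequence $i\,t_i$ is increasing, exceeds $0.3$ at $i=3$, and tends to $8^{-1/2}$ by Wallis' formula. Hence, for some $c$ between $0.3$ and $8^{-1/2}$,

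$$
T=j\Big[1+\tfrac4{15}j^2+\tfrac{16}{105}j^4-c\big(\ln(1-j^2)+j^2+\tfrac12j^4\big)\Big].
$$

This gives $T(0.94)<1.57<\pi/2<1.58<T(0.95)$, so that

$$
0.94\,m<a_*<0.95\,m. \tag{18}
$$

For $a>a_*$, the caustic stays well away from the horizon. Along the axis $d\rho=(r^2+a^2)\,d\tau$, so $\mathcal S$ begins at the distance

$$
\rho_c>\frac{\pi(r_+^2+a^2)}{2a}=\frac{\pi m r_+}{a}>\pi m. \tag{19}
$$

Moreover, for any $\rho_0<\rho_c$, the region $\rho\le\rho_0$ avoids a neighborhood of $\mathcal S$. Indeed, choose $r_1<r_c$ with $\rho(r_1,0)>\rho_0$. The inequality persists at $r_1$ for small $\theta$. It then holds for all $r\ge r_1$ at those angles, because $\partial_r\rho=\dot x/\sqrt\Delta>1$. The last inequality also shows that the region $\rho\le\rho_0$ is bounded in $r$.

### C. The line element

Take $\varphi=f(\rho)$, so that $X=-\frac12f'^2$. Direct substitution shows that $\mathcal F=0$ in each of the following cases.

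| Model | $\mathcal F(\varphi,X)$ | $f(\rho)$ | Range |
|---|---|---|---|
| I | $X-X_0$, with $X_0<0$ | $\sqrt{-2X_0}\,\rho$ | $a\le a_*$ |
| II | $2\ell^2X+\varphi^4(1-\varphi^2)$ | $(1+\rho^2/\ell^2)^{-1/2}$ | $a<a_*$ |
| III | $\big(\varphi^2-\frac{\ell^2X}{2n^2}\big)^n-\varphi^{2n-1}$ | $\cos^{2n}(\rho/\ell)$ for $\rho\le\pi\ell/2$, and $0$ elsewhere | $a<m$, $\ m\ge\ell/2$ |

The length $\ell$ and the integer $n\ge2$ are constants of the theory, independent of $m$ and $a$. Since $f'$ is bounded in each model, $N^2>0$ holds for every $D_0>0$ and for small negative $D_0$.

By Sec. I B, the target theory has the exact solution

$$
\boxed{\ \tilde g=C_0\Big[-\alpha^2dt^2+\frac{A\sin^2\theta}{\Sigma}(d\phi-\omega\,dt)^2+N(\rho)^2d\rho^2+J^2d\vartheta^2\Big],\qquad N^2=1+\frac{D_0}{C_0}f'^2,\ } \tag{20}
$$

where $r$, $\theta$ and $J$ are given by (11)–(13) and (16). The metric is manifestly circular, and its meridional part is diagonal to all orders in $D_0$. In Boyer–Lindquist coordinates it reads

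$$
\tilde g=C_0\,g+D_0f'(\rho)^2\left[\sqrt{\frac{r^2+a^2\cos^2\vartheta}{\Delta}}\,dr\mp a\sqrt{\cos^2\theta-\cos^2\vartheta}\;d\theta\right]^2, \tag{21}
$$

with the upper sign in the northern hemisphere. The metric of [5] is obtained from Model I by replacing the function $\vartheta(r,\theta)$ with the constant $\pi/2$.

The $(t,\phi)$ block is that of Kerr up to the factor $C_0$, so the ergoregion is unchanged. Also $\tilde g^{tt}=-1/(C_0\alpha^2)<0$. Thus $t$ is a time function, and the exterior contains no closed causal curve.

## III. Main properties of the solutions

### A. Killing horizon and rotation axis

*In all three models, the metric (20) is regular on the axis and extends analytically through a bifurcate Killing horizon at $r=r_+$. The horizon is generated by $\eta$ and has the constant surface gravity*

$$
\tilde\kappa=\kappa/N_0,\qquad N_0=N(0). \tag{22}
$$

The reflection $x\to-x$ shows that $x$ is odd in $\rho$, while $r$, $\theta$ and $J$ are even. The reflections about the poles show that $r$, $J$, $\cos\theta$ and

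$$
B=\sqrt{A/\Sigma}\;\frac{\sin\theta}{\sin\vartheta}
$$

are even in $\vartheta$ about $0$ and $\pi$. These four quantities are therefore analytic functions of $(\rho^2,\cos\vartheta)$. Since $\Sigma x^2=\rho^2+O(\rho^4)$ and $A=(r_+^2+a^2)^2$ at $\rho=0$, we may write

$$
\alpha^2=\kappa^2\rho^2+\rho^4h_1,\qquad \omega=\Omega_H+\rho^2h_2,\qquad N^2=N_0^2+\rho^2h_3,
$$

with $h_1,h_2,h_3$ analytic in the same variables near $\rho=0$.

Introduce the Kruskal-type coordinates

$$
U=-\rho\,e^{-\tilde\kappa t},\qquad V=\rho\,e^{\tilde\kappa t},\qquad \hat\phi=\phi-\Omega_Ht.
$$

Then $\rho^2=-UV$, and the one-forms

$$
\lambda=\rho^2dt=\frac{V\,dU-U\,dV}{2\tilde\kappa},\qquad \nu=\rho\,d\rho=-\tfrac12\,d(UV)
$$

are analytic. The metric becomes

$$
\frac{\tilde g}{C_0}=-N_0^2\,dU\,dV-h_1\lambda^2+h_3\nu^2+B^2\sin^2\vartheta\,(d\hat\phi-h_2\lambda)^2+J^2d\vartheta^2. \tag{23}
$$

It remains to examine the poles. There, for every $\rho$ short of the caustic, $B$ and $J$ both equal $\sqrt{r^2+a^2}\,\partial_\vartheta\theta$. Consequently

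$$
J^2d\vartheta^2+B^2\sin^2\vartheta\,d\hat\phi^2=B^2\big(d\vartheta^2+\sin^2\vartheta\,d\hat\phi^2\big)+\frac{J^2-B^2}{\sin^2\vartheta}\,(d\cos\vartheta)^2
$$

is analytic on the sphere. So is the one-form $\sin^2\vartheta\,d\hat\phi$ that appears in the cross term. In particular, the axis has no conical singularity.

Relative to $dU\,dV$ and the round area element, the volume density of (23) is $C_0^2NJB\alpha/(2\tilde\kappa\rho)$. It is finite and nonzero at $UV=0$. Hence (23) is an analytic Lorentzian metric in a neighborhood of $UV=0$, poles included. In these coordinates $\eta=\tilde\kappa\,(V\partial_V-U\partial_U)$, which proves the statement.

Explicitly, for the normalization of $\eta$ chosen above,

$$
\tilde\kappa=\frac{\sqrt{m^2-a^2}}{2mr_+}\sqrt{\frac{C_0}{C_0-2D_0X_0}}\quad\text{(Model I)},\qquad \tilde\kappa=\kappa\quad\text{(Models II and III)}. \tag{24}
$$

The Killing horizon is also the event horizon. The gradient of $UV$ has squared norm $-4UV/(C_0N^2)$. Thus $UV$ increases along future-directed causal curves in the region $U,V>0$, and none of them returns to the exterior. Conversely, consider the exterior curves with constant $\theta$, $d\phi=\omega\,dt$ and $dr/dt=v\Delta/\sqrt A$. Because $N$ is bounded, they are timelike for a small enough constant $v>0$, and they join every exterior point to $r=\infty$.

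In Models II and III, $f$ is an analytic function of $\rho^2=-UV$ near the horizon. The scalar is therefore real and analytic across the future horizon, the past horizon and the bifurcation sphere. The field equations continue to hold there by analyticity. In Model I, $\varphi^2=2X_0UV$ and $X$ are analytic, but $\varphi$ has a square-root branch point at the horizon, as it already does for $a=0$ [4]. For that model, the extension statement concerns the metric.

### B. Curvature

On the equator, (11) integrates to $\cosh a\tau=(mr-a^2)/(br)$. Equations (15) and (16) then give $Y=(mr-a^2)\sqrt\Delta/b$, and a prime acts as $(\sqrt\Delta/r)\,\partial_r$. For Model I, Eq. (6) yields

$$
C_0\tilde R\big|_{\theta=\pi/2}=\frac{2\epsilon\,m\,(r^2-a^2)}{r^3\,(mr-a^2)}. \tag{25}
$$

In contrast with (8), this takes the finite value $4\epsilon m/r_+^3$ on the horizon. Continued inward, it first diverges at $r=a^2/m$, which lies between $r_-$ and $r_+$.

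For Models II and III, $\epsilon=D_0f''(0)^2\rho^2/C_0+O(\rho^4)$, and $Y$ is odd in $\rho$ with a simple zero. Equation (6) gives

$$
\tilde R\big|_{r=r_+}=\frac{2D_0\,f''(0)^2}{C_0^2}\neq0, \tag{26}
$$

where $f''(0)$ equals $-1/\ell^2$ and $-2n/\ell^2$ respectively. None of the three metrics is Ricci flat, so none is Kerr in other coordinates.

### C. Slow rotation and large distances

At fixed $x$ and $\theta$, Eq. (3) gives $\dot\theta=O(a^2)$ and $\vartheta-\theta=O(a^2)$. Expanding (13),

$$
\rho=\sqrt\Delta+mx+\frac{a^2}{2m}\tanh\frac x2\,\cos^2\theta+O(a^4). \tag{27}
$$

The angular dependence begins at second order in the spin. The term $a\sin\theta$ of (7) is absent.

For large $r$, assume $a<a_*$. The function $\tau$ is analytic in $1/r$ at $r=\infty$, and the argument of Sec. II A applies there because $T<\pi/2$. Hence $\vartheta$ is analytic in $(1/r,\theta)$ up to $1/r=0$. The radial integrand in (13) is $1+m/r_1+O(r_1^{-2})$ and is analytic in $1/r_1$. It follows that

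$$
\rho=r+m\ln(r/m)+\rho_1(1/r,\cos\theta), \tag{28}
$$

with $\rho_1$ analytic at $1/r=0$.

Model I therefore approaches $C_0(-dt^2+N^2dr^2+r^2d\Omega^2)$. This is the same solid-angle defect at infinity as in [5]. Models II and III are free of it, as shown in Sec. III E.

### D. Uniqueness

In the setting of [5], the distance function is the only possible choice, even if time-dependent and non-separable scalars are allowed.

*Let $0<a<m$, and let $\varphi$ be a nonconstant smooth function on the Kerr exterior, axis included, with constant kinetic term $X_0$ of any sign. Suppose that the metric (5) has $\xi$ and $\chi$ as Killing vectors, is circular, and has bounded Ricci scalar near $r=r_+$. Then $X_0<0$, $a\le a_*$, and $\varphi=\pm\sqrt{-2X_0}\,\rho+\text{const}$.*

The proof has three steps.

**Circularity excludes time dependence.** Invariance of $d\varphi^2$ implies invariance of $d\varphi$, so $\xi(\varphi)$ and $\chi(\varphi)$ are constants. The second vanishes, because $\chi=0$ on the axis. Thus $\varphi=qt+\Phi(r,\theta)$.

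As one-forms, the Killing vectors of $\tilde g$ are $\tilde\xi=C_0\xi+qD_0\,d\varphi$ and $\tilde\chi=C_0\chi$. Since Kerr is circular, the conditions $\tilde\xi\wedge\tilde\chi\wedge d\tilde\chi=\tilde\xi\wedge\tilde\chi\wedge d\tilde\xi=0$ reduce to

$$
q\,d\varphi\wedge\chi\wedge d\chi=q\,d\varphi\wedge\chi\wedge d\xi=0.
$$

Suppose $q\ne0$. Using $\chi=g_{\phi\phi}(d\phi-\omega\,dt)$ and $\xi=-\alpha^2dt-\omega\chi$, these become

$$
d\Phi\wedge d\omega=d\Phi\wedge d\alpha^2=0.
$$

Now $\alpha^2=1-\omega(r^2+a^2)/a$, and $\partial_\theta\omega\ne0$ away from the axis and the equator. So $d\omega$ and $d\alpha^2$ are independent on a dense set, and $d\Phi=0$. But then $X=q^2/(2\alpha^2)$ is not constant. Hence $q=0$, $X_0<0$, and $\varphi=\sqrt{-2X_0}\,\sigma(x,\theta)$ with $|\nabla\sigma|=1$.

**Every gradient line reaches the horizon.** By smoothness, each half of the axis is a gradient line of $\sigma$, so no other line meets it. Suppose a line has $k=-r_0^2$ with $r_0>r_+$. By (3), it comes from infinity, turns at $r_0$ and returns, with $|\dot\theta|\ge r_0$ throughout. Since $\Delta<r^2$, it sweeps an angle larger than

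$$
2r_0\int_{r_0}^\infty\frac{dr}{r\sqrt{r^2-r_0^2}}=\pi,
$$

and so meets the axis. If $r_0=r_+$, the swept angle is infinite, with the same conclusion.

Therefore $k>-r_+^2$ on every line. It follows that $\partial_x\sigma$ never vanishes, and we choose its sign to be positive. Each line, continued as a geodesic, meets $x=0$ transversally. Label the lines by their angle $z\in[0,\pi]$ at some fixed radius. Their endpoints and tangents at $x=0$ depend smoothly on $z$.

**Bounded curvature forces orthogonality.** Take $0<z<\pi$. The function $Y=JW$ vanishes at the endpoint to some finite order $d\ge1$, because $J$ and $\sin\theta$ have at most simple zeros along the line. If $d\ge2$, then $Y''/Y\sim d(d-1)/\delta^2$ at distance $\delta$ from the endpoint.

Boundedness of $C_0\tilde R=\epsilon Y''/Y$ therefore requires $d=1$, and also $Y''=0$ at the endpoint. In particular $J\neq0$ and $\sin\theta\ne0$ there, so $\sigma$ extends smoothly to $x=0$ nearby.

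Write $p=\partial_x\sigma$ and $w=\partial_\theta\sigma$, so that $p^2+w^2=\Sigma$. At $x=0$ we have $\partial_x\Sigma=0$, which gives $p\,\partial_xp=-w\,\partial_\theta p$ and $p'=0$. Hence, at $x=0$,

$$
\frac{J'}J=\frac{\partial_xp+\partial_\theta w}{\Sigma}=\frac p\Sigma\,\partial_\theta\frac wp,\qquad
\frac{W''}{W'}=\frac{2w}\Sigma\,\partial_\theta\ln\frac{\sin\theta}{\sqrt\Sigma}.
$$

Combining these,

$$
0=\frac{Y''}{Y'}=\frac{2J'}{J}+\frac{W''}{W'}=\frac{2p}{\sqrt\Sigma\,\sin\theta}\;\partial_\theta\!\left(\frac{w\sin\theta}{p\sqrt\Sigma}\right). \tag{29}
$$

The quantity in parentheses is thus independent of $z$. It tends to zero as $z\to0$, so $w=0$ on the whole horizon.

Consequently $\sigma$ is constant on the horizon, and its gradient lines are the rays of Sec. II A. Thus $\sigma=\rho+\text{const}$. Smoothness on the axis then requires $\mathcal S$ to be empty, that is, $a\le a_*$. This completes the proof.

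### E. Asymptotic flatness and all subextremal spins

We now set $C_0=1$. In Model II,

$$
\tilde g=g+\frac{D_0\,\ell^2\rho^2}{(\ell^2+\rho^2)^3}\,d\rho^2. \tag{30}
$$

By (28), $\varphi\sim\ell/r$. The Cartesian components of $\tilde g-g$ are $O(r^{-4})$, and each derivative improves the decay by one power of $r$. The solution is therefore asymptotically flat, with ADM mass $m$ and angular momentum $ma$. It approaches Minkowski space with $\varphi=0$, which solves the same theory because $\mathcal F(0,0)=0$. By Sec. III A, both fields are analytic on and outside the horizon for every $a<a_*$.

Model III removes the restriction on the spin. If $m\ge\ell/2$, then either $\mathcal S$ is empty or (19) gives

$$
\pi\ell/2\le\pi m<\rho_c.
$$

By Sec. II B, the support $\rho\le\pi\ell/2$ of the scalar is bounded in $r$ and avoids a neighborhood of $\mathcal S$. Inside the support, both fields are analytic. Outside it, $\varphi=0$ and $\tilde g$ is exactly Kerr, so the caustic plays no role.

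At the boundary, $f$ vanishes to order $2n$ and $f'^2$ to order $4n-2$. Hence

$$
\varphi\in C^{2n-1},\qquad \tilde g\in C^{4n-3}.
$$

For $n\ge2$, the second-order field equations hold across the boundary by continuity, with no surface layer. Any finite degree of smoothness is reached by increasing $n$.

*A single Horndeski theory thus admits a circular, asymptotically flat, non-Kerr black hole, regular on and outside its horizon, for every $m\ge\ell/2$ and every $|a|<m$.*

## IV. Concluding remarks

Circularity alone does not make a disformal Kerr metric a black hole. With a constant kinetic term, the scalar gradient must also leave the horizon orthogonally, and this fixes the scalar completely. The resulting metric has the regular Killing horizon and constant surface gravity that were sought in [5]. The spin bound $a_*$ comes from the focusing of spacelike geodesics on the axis, and hair of finite extent evades it.

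The deformation is observable by matter coupled minimally to $\tilde g$. On the equatorial plane, apart from the constant $C_0$, the only change is $g_{rr}\to N^2g_{rr}$. Circular orbits therefore keep their Kerr radii and frequencies, while the radial epicyclic frequency is divided by $N$. Off the equator, (27) differs from (7) already at first order in $a$. It would be worthwhile to repeat the shadow and accretion studies [6,7] with the regular metrics.

Several questions remain open. We have not treated the extremal case, the Petrov type or the maximal interior extension. We do not know whether analytic, long-range circular hair exists above $a_*$ in some other Horndeski model. As in [4,5], the theories are designed to admit a stealth seed, and the hair carries no independent charge. Finally, we make no claim about stability. Scalar perturbations of stealth backgrounds can be strongly coupled [13], and an invertible field redefinition cannot remove that problem.
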